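\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PBD}{\mathrm{PBD}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bone}{\mathbf{1}}
\def\a{\alpha}
\def\b{\beta}
\def\D{\Delta}

\begin{document}

\title{Stein's factors for polynomial birth-death approximation in Wasserstein distance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xia \& Zhang~(2009) bounded the solution of Stein's equation, together with its first two differences, for Lipschitz test functions and the polynomial birth-death (PBD) distribution with birth rate $\a$ and death rates $\b i+i(i-1)$. Their proof uses a coupling through an interacting particle system. We give a short, self-contained proof of all their estimates that involves no Markov process. Its main ingredient is a closed form for the extremal solution: this is $i\mapsto\E(X+i+\b-1)^{-1}$, where $X$ has the PBD distribution. The first difference is handled by a maximum principle, which also improves the known bound.
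\end{abstract}

\section{Introduction and the main results.}

Since Chen~(1975), Stein's method has been a standard way to measure how far a count of rare events is from the Poisson distribution. Barbour \& Hall~(1984) showed that this distance is governed by the probabilities of the individual events, so more accuracy requires a richer family of approximating laws. The polynomial birth-death (PBD) distributions of Brown \& Xia~(2001) form one such family. To use a family in the Wasserstein distance, one needs Stein's factors for Lipschitz test functions. These were found by Barbour \& Xia~(2006) for the Poisson distribution, by Xia \& Zhang~(2009) for a two-parameter PBD distribution, and by Barbour, Gan \& Xia~(2015) for the negative binomial distribution. Liao, Ma \& Xia~(2020) extended the Poisson case to non-linear costs. Cloez \& Delplancke~(2019) developed a general method from the intertwining relations of Chafa\"{\i} \& Joulin~(2013). Their second order relation asks for a non-increasing potential, whereas for the usual gradient the potential of the model below is $\b+2i$. In this note we prove the theorem of Xia \& Zhang directly from the difference equation.

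Fix $\a,\b>0$ and put $\b_i=i(i+\b-1)$ for $i\in\Z_+=\{0,1,2,\dots\}$. The distribution $\pi=\PBD(\a;0,\b,1)$ on $\Z_+$ is defined by the balance equations
\begin{equation}\label{balance}
\a\pi_i=\b_{i+1}\pi_{i+1},\qquad i\in\Z_+.
\end{equation}
It has moments of all orders. It is also known as the Bessel distribution [Yuan \& Kalbfleisch~(2000); see DeSalvo~(2026) for Stein's method in total variation]. Throughout, $X$ has distribution $\pi$ and $\mu=\E X$.

Write $\D f(i)=f(i+1)-f(i)$, let $\|\cdot\|$ be the supremum norm on $\Z_+$, and let $\F=\{f:\|\D f\|\le1\}$. As $\b_0=0$, for each $f\in\F$ Stein's equation
\begin{equation}\label{stein}
\a g_f(i+1)-\b_ig_f(i)=f(i)-\E f(X),\qquad i\in\Z_+,
\end{equation}
determines $g_f(1),g_f(2),\dots$ uniquely, and we set $g_f(0)=g_f(1)$. The Wasserstein distance between $\pi$ and the law of a $\Z_+$-valued random variable $W$ is then $\sup_{f\in\F}|\E[\a g_f(W+1)-\b_Wg_f(W)]|$. In applications this is estimated in terms of the following three quantities.

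\begin{thm}[Xia \& Zhang~(2009), Theorem 1.1]\label{main}
With $\wedge$ denoting the minimum,
\begin{align}
\sup_{f\in\F}\|g_f\|&=\frac{\mu}{\a}\le\frac{1}{\b+\frac{2\a}{\a+2\b+2}}\wedge\frac{\sqrt{\a+(1-\b)^2/4}+(1-\b)/2}{\a},\label{est0}\\
\sup_{f\in\F}\|\D g_f\|&\le\left(\frac1{\b+1}+\frac{\a+2}{\a(\a+2)+2\b(\a+\b+1)}\right)\wedge\left(\frac1{\sqrt\a}+\frac1\a\right),\label{est1}\\
\sup_{f\in\F}\|\D^2g_f\|&\le\frac2\a+\frac1{\a+\b(1+\b+\a/2)}\le\frac3\a.\label{est2}
\end{align}
\end{thm}

In place of \eqref{est1} we shall prove the stronger estimate
\begin{equation}\label{est1new}
\sup_{f\in\F}\|\D g_f\|\le\frac1\b\wedge\left(\frac1{\b+1}+\frac1{\a+\b(\a+\b+1)}\right)\wedge\left(\frac1{\sqrt{2\a}}+\frac1\a\right).
\end{equation}

To compare with the Poisson case, put $a=\a/\b$ and $b=1/\b$. Then $\tilde g_f=\b g_f$ solves Stein's equation for birth rate $a$ and death rates $i+bi(i-1)$. Multiplying \eqref{est0}, \eqref{est1new} and \eqref{est2} by $\b$ gives the following.

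\begin{cor}
For all $a,b>0$ and $f\in\F$, we have $\|\tilde g_f\|\le1$, $\|\D\tilde g_f\|\le1$ and $\|\D^2\tilde g_f\|\le3/a$.
\end{cor}

The middle bound matches the constant $1$ in the Poisson estimate $1\wedge 8/(3\sqrt{2ea})$ of Barbour \& Xia~(2006), which \eqref{est1} does not recover as $b\to0$. We do not address the term of order $a^{-1/2}$.

\begin{rem}
The original proof finds extremal test functions for each of the three estimates, using the sign and increment results of Brown \& Xia~(2001). It then builds a particle system on $\{0,1\}^\Z$ to show that the solution for $f(k)=-k$ and its first two differences are monotone, and uses that system again for \eqref{est1}. Here the monotonicity is read off from an explicit formula (Lemma~\ref{closed}), and \eqref{est1} comes from eliminating one unknown between two linear inequalities. We have not seen Lemma~\ref{closed} elsewhere.

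The other ingredients have precedents, although everything we use is proved below.
\begin{itemize}
\item The representation \eqref{rep} is an instance of Hoeffding's covariance identity; see Ernst \& Swan~(2022) for such formulae in Stein's method. That $f(k)=-k$ is extremal for $|g_f(i)|$ is in Xia \& Zhang~(2009) and Liu \& Ma~(2009).
\item The sequences $u$ and $v$ below are the mean passage times of Brown \& Xia~(2001). Deriving the second difference bound from their convexity is the idea of Barbour \& Xia~(2006), also followed by Xia \& Zhang~(2009) and Liao, Ma \& Xia~(2020). We only shorten that step.
\item The recurrence \eqref{rec} is the classical one for modified Bessel functions, whose use in bounding their ratios is standard [Amos~(1974)].
\item Eichelsbacher~(2026) compares a maximizing index with its two neighbours in order to bound the solution itself, for indicator test functions and affine rates. Subsection~\ref{sec1} applies a comparison of this kind to $\D g_f$.
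\end{itemize}
\end{rem}

\begin{rem}
The boundary case $\b=0$, in which $\pi$ lives on $\{1,2,\dots\}$, follows by letting $\b\downarrow0$. Indeed, $\pi_k\propto\a^k/(k!\,\Gamma(k+\b))$, so $\E f(X)$, and hence each $g_f(i)$, is continuous at $\b=0$.
\end{rem}

\section{The proofs.}

Let $F(i)=\sum_{k\le i}\pi_k$ and $\bar F(i)=\sum_{k\ge i}\pi_k$. Multiply \eqref{stein} at $k$ by $\pi_k$ and sum over $k<i$. By \eqref{balance} the left side telescopes, so that
\[
\a\pi_{i-1}g_f(i)=\Cov\big(\bone_{\{X<i\}},f(X)\big),\qquad i\ge1.
\]
Now substitute $f(X)=f(0)+\sum_{j\ge0}\D f(j)\bone_{\{X>j\}}$. Since $\mu<\infty$, we may take the covariance term by term, and we obtain
\begin{equation}\label{rep}
g_f(i)=-\sum_{j\ge0}\D f(j)K_j(i),\qquad
K_j(i)=\begin{cases}\bar F(j+1)\,u(i),&1\le i\le j+1,\\ F(j)\,v(i),&i\ge j+1,\end{cases}
\end{equation}
where
\[
u(i)=\frac{F(i-1)}{\a\pi_{i-1}},\qquad v(i)=\frac{\bar F(i)}{\a\pi_{i-1}}.
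\]
The two expressions for $K_j(i)$ agree at $i=j+1$. Let $G$ be the solution of \eqref{stein} for $f(k)=-k$. Since $K_j\ge0$, \eqref{rep} gives
\begin{equation}\label{dom}
|g_f(i)|\le\sum_{j\ge0}K_j(i)=G(i),\qquad f\in\F,\ i\ge1.
\end{equation}

\subsection{The proof of \eqref{est0}.}

Equation \eqref{balance} can be written as $(k+1)\pi_{k+1}=\a\pi_k/(k+\b)$. Hence, for $h$ of polynomial growth,
\begin{equation}\label{shift}
\E[Xh(X)]=\a\,\E\frac{h(X+1)}{X+\b}.
\end{equation}

\begin{lem}\label{closed}
For all $i\ge1$,
\[
G(i)=\E\frac1{X+i+\b-1}.
\]
\end{lem}

\begin{proof}
Call the right side $H(i)$. Taking $h=1$ in \eqref{shift} gives $\a H(1)=\mu$. For $i\ge1$, take $h(k)=(k+\b-1)/(k+i+\b-1)$ and use the factorization $\b_k-\b_i=(k-i)(k+i+\b-1)$ to get
\[
\a H(i+1)-\b_iH(i)=\E\frac{\b_X-\b_i}{X+i+\b-1}=\mu-i.
\]
Thus $H$ solves \eqref{stein} for $f(k)=-k$.
\end{proof}

In particular, $G$ decreases to $0$, and \eqref{dom} yields $\sup_{f\in\F}\|g_f\|=G(1)=\mu/\a$. To bound this number, put $c_0=1$ and
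\[
c_n=\E\frac1{(X+\b)(X+\b+1)\cdots(X+\b+n-1)},\qquad n\ge1,
\]
so that $c_1=G(1)$. By \eqref{shift},
\begin{equation}\label{rec}
c_n-(\b+n)c_{n+1}=\E\frac{X}{(X+\b)\cdots(X+\b+n)}=\a c_{n+2}.
\end{equation}
We need only the cases $n=0,1$ and one inequality that is clear from the definition:
\begin{equation}\label{three}
1=\b c_1+\a c_2,\qquad c_1=(\b+1)c_2+\a c_3,\qquad c_2\ge2c_3.
\end{equation}
The last two relations give $c_1\le(\b+1+\a/2)c_2$, and then the first gives
\[
1\ge\left(\b+\frac{2\a}{\a+2\b+2}\right)c_1.
\]
This is the first bound in \eqref{est0}. For the second, \eqref{shift} and Jensen's inequality give $\a=\E[X(X+\b-1)]\ge\mu^2+(\b-1)\mu$, whence $\mu\le\sqrt{\a+(1-\b)^2/4}+(1-\b)/2$. \qed

\subsection{The proof of \eqref{est1}.}\label{sec1}

Fix $f\in\F$, and write $g=g_f$ and $D=\|\D g\|$. We have $\D g(0)=0$, and $g(i)\to0$ by \eqref{dom} and Lemma~\ref{closed}. So, after replacing $f$ by $-f$ if need be, $\D g(j)=D$ for some $j\ge1$.

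Put $s=\b+2j-1>1$, so that $\b_j-\b_{j-1}=s-1$ and $\b_{j+1}-\b_j=s+1$. Subtracting consecutive instances of \eqref{stein} gives
\begin{align}
\a\D g(j)-\b_{j-1}\D g(j-1)-(s-1)g(j)&=\D f(j-1),\label{left}\\
\a\D g(j+1)-\b_{j+1}\D g(j)-(s+1)g(j)&=\D f(j).\notag
\end{align}
Since $\D g(j\pm1)\le D=\D g(j)$ and $\|\D f\|\le1$, it follows that
\[
(\a-\b_{j-1})D\le1+(s-1)g(j),\qquad(\b_{j+1}-\a)D\le1-(s+1)g(j).
\]
Add these with weights $(s+1)/2$ and $(s-1)/2$. The terms in $g(j)$ cancel, and $\b_{j+1}=\b_{j-1}+2s$, so
\[
\big(\a+s(s-1)-\b_{j-1}\big)D\le s.
\]
As $\b_{j-1}=(j-1)(\b+j-2)\le(j-1)s$, we conclude that
\begin{equation}\label{maxp}
D\le\frac{s}{\a+s(\b+j-1)}.
\end{equation}

It remains to compare \eqref{maxp} with the three terms of \eqref{est1new}. The bound $D\le1/\b$ is immediate, and so is $D\le1/(\b+1)$ when $j\ge2$. When $j=1$, set $Q=\a+\b(\b+1)$ and $t=\a/(\b+1)$. Then $tQ\ge\a\b$, and
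\[
D-\frac1{\b+1}\le\frac{\b+1}{Q}-\frac1{\b+1}=\frac{1-t}{Q}\le\frac1{(1+t)Q}\le\frac1{\a+\b(\a+\b+1)}.
\]
Finally, for every $j\ge1$ we have $\b+j-1\ge(s-1)/2$, so the arithmetic-geometric mean inequality gives
\[
D\le\frac1\a+\frac{s-1}{\a+(s-1)^2/2}\le\frac1\a+\frac1{\sqrt{2\a}}.
\]
This proves \eqref{est1new}. It implies \eqref{est1} because $\b(\a+\b+1)\ge2\b(\a+\b+1)/(\a+2)$. \qed

\subsection{The proof of \eqref{est2}.}

We show that the kernel in \eqref{rep} is convex in $i$, except for a correction of size $1/\a$ on the diagonal.

\begin{lem}\label{convex}
For $i\ge1$ and $j\ge0$,
\[
M_j(i):=\D^2K_j(i)+\a^{-1}\bone_{\{j=i\}}\ge0.
\]
\end{lem}

\begin{proof}
Set $\b_k=0$ for $k<0$. By \eqref{balance},
\[
u(i)=\sum_{m\ge0}\frac{\b_{i-1}\cdots\b_{i-m}}{\a^{m+1}},\qquad
v(i)=\sum_{m\ge0}\frac{\a^m}{\b_i\cdots\b_{i+m}},
\]
the empty product being $1$. A product of non-negative convex sequences that are monotone in the same direction is again such a sequence, since
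\[
\D^2(pq)(i)=p(i+2)\D^2q(i)+2\D p(i+1)\D q(i)+q(i)\D^2p(i).
\]
Now $\b_k$ is non-decreasing and convex on $\Z$, while the two factors $1/k$ and $1/(k+\b-1)$ of $1/\b_k$ are decreasing and convex for $k\ge1$. Hence $u$ and $v$ are convex, term by term.

If $j\ne i$, the points $i,i+1,i+2$ all fall under the same case of \eqref{rep}, so $\D^2K_j(i)\ge0$. If $j=i$, the first case covers $i$ and $i+1$, and at the third point
\[
\bar F(i+1)u(i+2)-K_i(i+2)=\frac{F(i+1)\bar F(i+1)-F(i)\bar F(i+2)}{\a\pi_{i+1}}=\frac1\a.
\]
Therefore $M_i(i)=\bar F(i+1)\D^2u(i)\ge0$.
\end{proof}

Let $f\in\F$ and $i\ge1$. By \eqref{rep}, Lemma~\ref{convex} and the equality in \eqref{dom},
\[
|\D^2g_f(i)|=\Big|\frac{\D f(i)}\a-\sum_{j\ge0}\D f(j)M_j(i)\Big|\le\frac1\a+\sum_{j\ge0}M_j(i)=\frac2\a+\D^2G(i).
\]
Lemma~\ref{closed} shows that
\[
\D^2G(i)=\E\frac{2}{(X+\b+i-1)(X+\b+i)(X+\b+i+1)}\le2c_3,
\]
and \eqref{three} gives
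\[
1=\big(\a+\b(\b+1)\big)c_2+\a\b c_3\ge2c_3\big(\a+\b(1+\b+\a/2)\big).
\]
This is the required bound for $i\ge1$. For $i=0$ we have $\D^2g_f(0)=\D g_f(1)$. Equation \eqref{left} with $j=1$ holds for every $f\in\F$, and together with \eqref{dom} and \eqref{three} it gives
\[
\a|\D g_f(1)|=|\D f(0)+\b g_f(1)|\le1+\b c_1\le2.
\]
This completes the proof of \eqref{est2}, and of Theorem~\ref{main}. \qed

\section*{References.}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Amos, D. E. (1974). Computation of modified Bessel functions and their ratios. \emph{Math. Comp.} \textbf{28}, 239--251.
\item Barbour, A. D., Gan, H. L. \& Xia, A. (2015). Stein factors for negative binomial approximation in Wasserstein distance. \emph{Bernoulli} \textbf{21}, 1002--1013.
\item Barbour, A. D. \& Hall, P. (1984). On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95}, 473--480.
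\item Barbour, A. D. \& Xia, A. (2006). On Stein's factors for Poisson approximation in Wasserstein distance. \emph{Bernoulli} \textbf{12}, 943--954.
\item Brown, T. C. \& Xia, A. (2001). Stein's method and birth-death processes. \emph{Ann. Probab.} \textbf{29}, 1373--1403.
\item Chafa\"{\i}, D. \& Joulin, A. (2013). Intertwining and commutation relations for birth-death processes. \emph{Bernoulli} \textbf{19}, 1855--1879.
\item Chen, L. H. Y. (1975). Poisson approximation for dependent trials. \emph{Ann. Probab.} \textbf{3}, 534--545.
\item Cloez, B. \& Delplancke, C. (2019). Intertwinings and Stein's magic factors for birth-death processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{55}; arXiv:1609.08390.
\item DeSalvo, S. (2026). Two moments suffice for Bessel approximation: conditioned differences, contingency tables, and probabilistic divide-and-conquer. arXiv:2611.00263.
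\item Eichelsbacher, P. (2026). Stein solution factors via Mills ratios: affine birth rates and symmetric potential distributions. arXiv:2609.25380.
\item Ernst, M. \& Swan, Y. (2022). Distances between distributions via Stein's method. \emph{J. Theoret. Probab.} \textbf{35}; arXiv:1909.11518.
\item Liao, Z.-W., Ma, Y. \& Xia, A. (2020). On Stein's factors for Poisson approximation in Wasserstein distance with non-linear transportation costs. arXiv:2003.13976.
\item Liu, W. \& Ma, Y. (2009). Spectral gap and convex concentration inequalities for birth-death processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45}, 58--69.
\item Xia, A. \& Zhang, F. (2009). Polynomial birth-death distribution approximation in the Wasserstein distance. \emph{J. Theoret. Probab.} \textbf{22}; arXiv:0812.4847.
\item Yuan, L. \& Kalbfleisch, J. D. (2000). On the Bessel distribution and related problems. \emph{Ann. Inst. Statist. Math.} \textbf{52}, 438--447.
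\end{list}

\end{document}
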